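# A short proof of the classification of self-similar blow-up profiles for $u_t=\Delta u^m+|x|^\sigma u^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar, Latorre and Sánchez proved that, for $1\le p<m$, this equation has compactly supported self-similar blow-up solutions, and they classified the behaviour of these solutions at the origin according to the size of $\sigma$. We give a short, self-contained proof of their theorems in the full parameter range. A mass balance, an energy identity and a few scalar differential inequalities replace the analysis of a three-dimensional phase portrait.

## 1. Introduction

Fix an integer $N\ge1$ and exponents $1\le p<m$. Call $\sigma$ *admissible* if
$$L:=\sigma(m-1)+2(p-1)>0\qquad\text{and}\qquad N+\sigma>0 .$$
This is the range treated in [ILS]. The second condition matters only when $N=1$.

Put $\alpha=(\sigma+2)/L$ and $\beta=(m-p)/L$. The ansatz $u=(T-t)^{-\alpha}f(\xi)$, $\xi=|x|(T-t)^\beta$, leads to
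$$(f^m)''+\frac{N-1}{\xi}(f^m)'-\alpha f+\beta\xi f'+\xi^\sigma f^p=0. \tag{1}$$

A *profile* is a continuous function $f\ge0$ on $[0,\infty)$, with $f^m\in C^1(0,\infty)$, that solves (1) wherever $\xi>0$ and $f>0$. It is *good* if either

- $f(0)>0$, and in addition $f'(0)=0$ when $N=1$; or
- $f(0)=(f^m)'(0)=0$.

It has an *interface* at $\eta>0$ if $f(\eta)=(f^m)'(\eta)=0$ and $f>0$ on a left neighbourhood of $\eta$.

We distinguish three behaviours as $\xi\to0$.

**Type 1.** $A:=f(0)>0$ and
$$\begin{aligned}
f^{m-1}&=A^{m-1}+\tfrac{(m-1)\alpha}{2mN}\,\xi^2+o(\xi^2)&&\text{if }\sigma>0,\\
f^{m-1}&=A^{m-1}+\tfrac{(m-1)(\alpha-A^{p-1})}{2mN}\,\xi^2+o(\xi^2)&&\text{if }\sigma=0,\\
f^{m-p}&=A^{m-p}-\tfrac{m-p}{m(N+\sigma)(\sigma+2)}\,\xi^{\sigma+2}+o(\xi^{\sigma+2})&&\text{if }\sigma<0.
\end{aligned}$$

**Type 2.** $f^{m-1}\sim\frac{m-1}{2m(mN-N+2)}\,\xi^2$.

**Type 3.** $f\sim K\xi^{(\sigma+2)/(m-p)}$ for some $K>0$.

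**Theorem** ([ILS, Theorems 1.2 and 1.3]). *There are numbers $0<\sigma_0<\sigma_1$, depending on $m,p,N$, such that the following hold.*

*(a) For every admissible $\sigma$ there is a good profile with interface. Every such profile is of type 1, 2 or 3.*

*(b) For admissible $\sigma<\sigma_0$, all good profiles with interface are of type 1.*

*(c) For $\sigma>\sigma_1$, all good profiles with interface are of type 3.*

*(d) For some $\sigma^*\in[\sigma_0,\sigma_1]$ there is a good profile with interface of type 2.*

### Previous work

Existence for $\sigma=0$ is classical [SGKM, Chapter IV]. Iagar and Sánchez studied $N=1$, $\sigma>0$, first for $p=1$ [IS1] and then for $1<p<m$ [IS2]. The theorem above is due to Iagar, Latorre and Sánchez [ILS], where (c) was new even for $N=1$. I know of no other proof. The recent work [FIS] on blow-up rates still takes the classification from [IS2, ILS].

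The proof in [ILS] occupies a 60-page paper and refers to earlier papers for several steps. It analyses all finite and infinite critical points of a quadratic system in $\mathbb R^3$, using centre manifolds, and then excludes nontrivial limit sets. For (b) and (c) it constructs invariant regions, with separate cases in $N$, $m$ and $p$ for (b). Some of the required inequalities are checked by computer algebra.

### What is new

The contribution of this paper is the proof. It treats all $N\ge1$ and $1\le p<m$ together.

- Good profiles with interface are exactly the zeros of one scalar quantity $M$, the defect in the mass balance. A sign change of $M$ gives existence.
- One energy identity and compactness give (b).
- Part (c) follows because the weight $\xi^\sigma$ grows too fast on an interval where $\xi f'/f$ must remain bounded.
- Part (d) follows from (b) and (c) by a topological argument in the parameter plane. No solution has to be constructed from the origin or followed to infinity.

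Beyond basic ODE theory, the only outside result used is the following.

**Poincaré–Miranda theorem** ([M]; see also [V]). *Let $\varphi,\psi$ be continuous on a closed rectangle. Suppose $\varphi\le0$ on the bottom side, $\varphi\ge0$ on the top side, $\psi\le0$ on the left side and $\psi\ge0$ on the right side. Then $\varphi$ and $\psi$ have a common zero.*

Several ideas are borrowed. Shooting backwards from the interface goes back to Gilding and Peletier [GP] and is used in [IS2, ILS]. Our variables are simple combinations of those in [ILS]. The barrier in Lemma 2 is related to the "plane of no return" in [ILS, §6], and Step 3 of Lemma 6 to the monotonicity statement [ILS, Lemma 6.1]. The energy in Lemma 5 is the usual one for radial equations; a Pohozaev identity was used for $p=m$ in [IL]. We do not address the conjecture in [ILS] that the transition occurs at a single value of $\sigma$.

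## 2. Shooting from the interface

Set
$$k=\frac{\sigma+2}{m-p},\qquad q=\frac2{m-1}.$$
Then $L>0$ is equivalent to $k>q$, and in that case $k=\alpha/\beta$ and $\beta(k-q)=1/(m-1)$.

The substitution $f(\xi)=(\beta\eta^2)^{1/(m-1)}g(\xi/\eta)$ moves an interface at $\eta$ to $r=1$:
$$(g^m)''+\frac{N-1}r(g^m)'+rg'-kg+\mu r^\sigma g^p=0,\qquad g(1^-)=(g^m)'(1^-)=0. \tag{2}$$
Here $\mu=\beta^{(p-m)/(m-1)}\eta^{L/(m-1)}$ runs through $(0,\infty)$ as $\eta$ does. We study (2) on the slightly larger parameter set
$$\Pi=\{(\sigma,\mu):\ k\ge q,\ \ N+\sigma>0,\ \ \mu\ge0\},$$
which contains $[0,\infty)^2$ even when $p=1$. On $\Pi$ we have $\sigma>-2$, $\sigma+(p-1)q\ge0$ and $mk>2$. The letters $c,C$ denote positive constants that may change from line to line.

Where $g>0$, put
$$x=\frac{r^2g^{1-m}}m,\qquad y=\frac{rg'}g,\qquad z=\mu r^\sigma g^{p-1},$$
and let a dot denote $r\,d/dr$, the derivative with respect to $\ln r$. Then (2) gives
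$$\dot x=(m-1)(q-y)x,\qquad \dot y=x(k-y-z)-y(my+N-2),\qquad \dot z=(\sigma+(p-1)y)z. \tag{3}$$
Equation (2) also has a divergence form:
$$J:=r^{N-1}\big((g^m)'+rg\big)=r^Ng\Big(1+\frac yx\Big),\qquad J'=r^{N-1}g\,(k+N-z). \tag{4}$$
By (3), $\dot y<0$ whenever $y=k$. Hence, on any interval where $g>0$,
$$y(r_1)\ge k\quad\Longrightarrow\quad y(r)>k\ \text{ for } r<r_1. \tag{5}$$

**Lemma 1.** *For each $(\sigma,\mu)\in\Pi$, problem (2) has a unique positive solution on a maximal interval $(r_0,1)$, where $r_0\ge0$. As $r\to1$, we have $x\to\infty$ and $y/x\to-1$. For fixed $r\in(r_0,1)$, the values $g(r)$ and $g'(r)$ are defined for nearby parameters and depend continuously on them.*

*Proof.* Any solution that is positive near $1$ has $y<k$ near $1$, since otherwise (5) would make it increasing. So $g/r^k$ decreases there, and (4) gives $J(r)=O((1-r)g(r))$. Hence
$$S:=\frac{J}{r^{N-1}g}=mg^{m-2}g'+r\longrightarrow0\qquad(r\to1).$$
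This gives the stated limits and allows us to take $t=g$ as the independent variable. By (4), $(gS)'=g\,(k+N-z-(N-1)S/r)$. So near $r=1$, problem (2) is equivalent to
$$\begin{aligned}
r(t)&=1+\int_0^t\frac{m\tau^{m-2}}{S-r}\,d\tau,\\
S(t)&=\frac1t\int_0^t\frac{m\tau^{m-1}}{S-r}\Big(k+N-\mu r^\sigma\tau^{p-1}-\frac{(N-1)S}r\Big)d\tau .
\end{aligned}$$
Consider continuous pairs $(r,S)$ on $[0,\delta]$ with $|r-1|\le\frac14$ and $|S|\le\frac14$. In the supremum norm, both integral terms have size and Lipschitz constant $O(\delta^{m-1})$, locally uniformly in the parameters. For small $\delta$, the contraction principle gives a unique solution, depending continuously on $(\sigma,\mu)$. The rest is standard, because the equation is regular where $r>0$ and $g>0$. ∎

From now on, $g$ denotes this solution.

**Lemma 2.** *Let $a=N/m$ and $\theta=1+k/a$, and let $b>(N-2)_+/m$. On $(r_0,1)$,*
$$y>-a-\theta x\qquad\text{and}\qquad g\le Cr^{-b},$$
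*where $C$ is independent of $\mu$ and locally uniform in $\sigma$.*

*Proof.* The function $\Psi=y+a+\theta x$ is positive near $r=1$, by Lemma 1. At a zero of $\Psi$ we have $my+N-2=-2-m\theta x$, so (3) gives
$$\dot\Psi=2(y+\theta x)+\frac ka\,x(y+a)-xz=-2a-\frac{k\theta}a\,x^2-xz<0 .$$
This is impossible at a largest zero, so $\Psi>0$ throughout.

It follows that
$$\frac{d}{dr}(r^ag)^{m-1}=(m-1)(r^ag)^{m-1}\,\frac{y+a}{r}\ge-\frac{m-1}m\,\theta\,r^{1+a(m-1)}\ge-\theta .$$
Thus $g\le Cr^{-a}$. Since $a<N$, (4) gives $J\ge-C$, and therefore $(g^m)'\ge-Cr^{1-N}$. Integrating over $(r,1)$ gives $g^m\le Cr^{-mb}$. ∎

Since $p<m$ and $N+\sigma>(N-2)_+$, we can fix $b$, locally in $\sigma$, so that also $b<N$ and $pb<N+\sigma$. Then
$$|J'|\le C\big(r^{N-1-b}+\mu r^{N-1+\sigma-pb}\big), \tag{6}$$
and the right side is integrable on $(0,1)$. We may therefore define the **mass defect**
$$M(\sigma,\mu):=J(r_0^+)=\int_{r_0}^1r^{N-1}g\,(z-k-N)\,dr .$$

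**Lemma 3.**

*(i) If $M\le0$, then $r_0=0$ and $y<k$ on $(0,1)$.*

*(ii) The sets $\{M>0\}$ and $\{M<0\}$ are open in $\Pi$.*

*(iii) $M(\sigma,0)<0$. Also $M(\sigma,\mu)>0$ for all large $\mu$, locally uniformly in $\sigma$.*

*Proof.* (i) Suppose $y(r_1)\ge k$. By (5), on $(r_0,r_1)$ we have
$$\big(r^{N-1}(g^m)'\big)'=r^{N-1}g\,(k-y-z)<0 .$$
Hence $M\ge r_1^{N-1}(g^m)'(r_1)>0$.

Now suppose $r_0>0$. By Lemma 2 and (4), $g$ and $(g^m)'$ have finite limits at $r_0$, and maximality forces $g(r_0^+)=0$. Then $g/r^k$ increases somewhere, so $y>k$ somewhere and again $M>0$.

(ii) At a parameter with $r_0=0$, the function $M$ is continuous, by Lemma 1, (6) and dominated convergence. At a parameter with $r_0>0$, we have $y>k$ at some point. This persists for nearby parameters and gives $M>0$ for them.

(iii) For $\mu=0$ the integrand defining $M$ is negative. Now let $\mu\ge1$ and $M\le0$. We bound $\mu$, using constants that are independent of $\mu$ and locally uniform in $\sigma$.

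By (i) and Lemma 2,
$$g(\rho)\le Cg(r)\le C\qquad\text{for }\tfrac12\le r\le\rho<1. \tag{7}$$
On $[\frac12,1)$ we also have $(g^m)'=mg^my/r\le Cg$. Therefore, on that interval,
$$G(r):=\int_r^1\rho^{N-1}gz\,d\rho=J(r)+(k+N)\int_r^1\rho^{N-1}g\,d\rho\le Cg(r). \tag{8}$$

Put $h=\mu^{-1/(m+p-2)}\le1$. We claim that $g\ge ch$ somewhere in $[\frac34,1)$. The function $y+x/2$ is negative near $1$. If it is negative on all of $[\frac34,1)$, then $mg^{m-2}g'<-r/2$ there, so $g(\frac34)\ge c$. Otherwise, at its largest zero,
$$0\ge\dot y+\frac{\dot x}2=x\Big(k+\frac N2+\frac x4-z\Big).$$
At that point $z\ge x/4$, which gives $\mu g^{m+p-2}\ge c$. The claim follows.

By (7), on $[\frac12,\frac34]$ we have $g\ge ch$, and so $z\ge c\mu h^{p-1}=ch^{1-m}$. With (8), this gives
$$-G'=r^{N-1}gz\ge ch^{1-m}(G+h)\qquad\text{on }[\tfrac12,\tfrac34].$$
Hence $h\exp(ch^{1-m})\le G(\frac12)+h\le C$. This bounds $h$ from below, and so bounds $\mu$ from above. ∎

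## 3. Existence

Let $\mathcal G=\{(\sigma,\mu)\in\Pi: M=0\}$. By Lemma 3, $\mathcal G$ is closed in $\Pi$, and its part over any compact interval of $\sigma$ is compact. On $\mathcal G$ we have $\mu>0$, $r_0=0$, $y<k$ and
$$r^{N-1}\big((g^m)'+rg\big)=\int_0^r\rho^{N-1}\big((k+N)g-\mu\rho^\sigma g^p\big)\,d\rho. \tag{9}$$

**Lemma 4.** *Locally uniformly on $\mathcal G$, we have $g\le C$ and $|(g^m)'|\le C(r+r^{1+\sigma})$. The limit $g(0):=g(0^+)$ exists and is a continuous function on $\mathcal G$. If $g(0)=0$, then $g=O(r^q)$ and $(g^m)'=O(r^{1+q})$.*

*Proof.* Let $\varepsilon=\min\{2,2+\sigma\}/(2m)$. If $g\le Cr^{-\gamma}$ with $0\le\gamma\le b$, then (9) gives
$$|(g^m)'|\le C\big(r^{1-\gamma}+r^{1+\sigma-p\gamma}\big)\le Cr^{2m\varepsilon-m\gamma-1}.$$
Integrating over $(r,1)$ gives $g\le Cr^{-(\gamma-\varepsilon)_+}$. Starting from $\gamma=b$, we reach $\gamma=0$ in finitely many steps. This proves the first two bounds.

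Since $\sigma>-2$, it follows that $g(r)$ converges as $r\to0$, locally uniformly on $\mathcal G$. By Lemma 1 the limit is continuous.

Suppose $g(0)=0$, and let $\bar g(r)=\max_{[0,r]}g$. By (9), $|(g^m)'|\le C(r\bar g+r^{1+\sigma}\bar g^p)$. Integrating from $0$ gives
$$\bar g^m\le C\big(r^2\bar g+r^{2+\sigma}\bar g^p\big).$$
Thus $\bar g\le C(r^q+r^k)\le Cr^q$. The bound on $(g^m)'$ follows because $\sigma+pq\ge q$. ∎

**Corollary.** *For admissible $\sigma$, the good profiles with interface, restricted to $[0,\eta]$, are exactly the rescalings of the solutions $g$ with $M(\sigma,\mu)=0$. At least one exists. Those with $f(0)>0$ are of type 1.*

*Proof.* If $M=0$, rescale $g$ and extend it by zero. Lemma 4 shows that the resulting profile is good. For $N=1$ this uses $\sigma>-1$.

Conversely, let $g$ come from a good profile with interface. If $r_0>0$, the nonnegative $C^1$ function $g^m$ vanishes at $r_0$, so $M=J(r_0)=0$, contrary to Lemma 3(i). Thus $r_0=0$ and $r^{N-1}(g^m)'\to M$ as $r\to0$. For $N\ge2$, boundedness of $g$ forces $M=0$. For $N=1$, we have $M=(g^m)'(0)=0$.

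By Lemma 3(ii), Lemma 3(iii) and the connectedness of $[0,\infty)$, the function $M(\sigma,\cdot)$ has a zero.

Finally, if $A=f(0)>0$, then (9) in the original variables gives
$$(f^m)'=\Big(\frac{\alpha A}N+o(1)\Big)\xi-\Big(\frac{A^p}{N+\sigma}+o(1)\Big)\xi^{1+\sigma}.$$
Divide by $f$ if $\sigma\ge0$, or by $f^p$ if $\sigma<0$, and integrate. This gives the expansions of type 1. ∎

## 4. Small $\sigma$

**Lemma 5.** *If $(\sigma,\mu)\in\mathcal G$ and $\sigma\le0$, then $g(0)>0$.*

*Proof.* Let
$$E=\frac12\big((g^m)'\big)^2-\frac{mk}{m+1}\,g^{m+1}+\frac{m\mu}{m+p}\,r^\sigma g^{m+p}.$$
By (2),
$$E'=-\frac{N-1}r\big((g^m)'\big)^2-mr\,g^{m-1}(g')^2+\frac{m\mu\sigma}{m+p}\,r^{\sigma-1}g^{m+p},$$
and all three terms are nonpositive. We have $E(1^-)=0$. If $g(0)=0$, Lemma 4 also gives $E(0^+)=0$. Then $g'\equiv0$, which is absurd. ∎

**Proof of (b).** The set $\{(\sigma,\mu)\in\mathcal G:\ 0\le\sigma\le1,\ g(0)=0\}$ is compact, by Lemmas 3 and 4. By Lemma 5 it does not meet $\{\sigma=0\}$, so it lies in $\{\sigma\ge\sigma_0\}$ for some $\sigma_0\in(0,1]$. Lemma 5 also covers $\sigma<0$. Hence $g(0)>0$ on $\mathcal G\cap\{\sigma<\sigma_0\}$, and the Corollary gives (b). ∎

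## 5. The three types

Let $(\sigma,\mu)\in\mathcal G$ with $\sigma>0$. Then $z(0^+)=0$ by Lemma 4, while $M=0$ forces $z>k$ somewhere. Let $R\in(0,1)$ be the first point at which $z=k$.

Put $Y=y/x$. By (3), (4) and (9),
$$\dot Y=k-z-NY-xY(1+Y), \tag{10}$$
$$1+Y(r)=\frac1{r^Ng(r)}\int_0^r\rho^{N-1}g\,(k+N-z)\,d\rho. \tag{11}$$

**Lemma 6.** *We have $y>0$ and $\dot z>0$ on $(0,R)$. Moreover, exactly one of the following holds:*

- *$y\le q$ on $(0,R)$, and the profile is of type 1 or 2;*
- *$y\to k$ as $r\to0$, and the profile is of type 3.*

*Proof. Step 1: positivity of $y$.* There are points arbitrarily close to $0$ at which $y>0$. This is clear if $g(0)=0$, and if $g(0)>0$ then (11) gives $Y\to k/N$. At any zero of $y$ in $(0,R)$ we would have $\dot y=x(k-z)>0$. So $y>0$ on $(0,R)$, and then $\dot z>0$ there by (3).

*Step 2: finite limits of $x$.* Let $Y_*=(k-q)/(N+q)$. Suppose that $x\to x_0\in(0,\infty)$ as $r\to0$. Then $g/r^q$ has a positive limit, so (11) gives $Y\to Y_*$, and $y\to x_0Y_*$. Since $\ln x$ converges, the first equation of (3) forces
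$$x_0=q/Y_* .$$
In the original variables this reads
$$f^{m-1}\sim\frac{\beta Y_*}{mq}\,\xi^2=\frac{\xi^2}{2m(N+q)},$$
which is type 2.

Now suppose $y\le q$ on $(0,R)$. If $g(0)>0$, the profile is of type 1. If $g(0)=0$, then $x$ is nondecreasing on $(0,R)$ and, by Lemma 4, bounded away from zero. So the profile is of type 2.

It remains to treat the case where $y(r_*)>q$ for some $r_*<R$.

*Step 3: $y\ge q$ on $(0,r_*)$.* Otherwise, let $(r_1,r_2)$ be a component of $\{r\in(0,r_*):y<q\}$, so that $0\le r_1<r_2<r_*$. On this interval $Y$, $\dot x$ and $\dot z$ are positive. Differentiating (10) gives
$$\ddot Y+\big(N+x(1+2Y)\big)\dot Y=-\dot z-\dot x\,Y(1+Y)<0 .$$
At $r_2$ we have $\dot x=0$ and $\dot y\ge0$, so $\dot Y\ge0$. An integrating factor now shows that $\dot Y>0$ on $(r_1,r_2)$, and also at $r_1$ if $r_1>0$. Consequently $\ddot Y<0$ on $(r_1,r_2)$.

If $r_1>0$, then $\dot x=0$ and $\dot y\le0$ at $r_1$, so $\dot Y(r_1)\le0$, a contradiction. If $r_1=0$, then $Y$ is a strictly increasing concave function of $\ln r$ on a left half-line. So $Y\to-\infty$ as $r\to0$, contrary to $Y>0$.

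*Step 4: the profile is of type 3.* By Step 3, $g(\rho)\le g(r_*)(\rho/r_*)^q$ for $\rho<r_*$. So (11) gives $Y(r_*)\le Y_*$, and hence $x(r_*)>q/Y_*$. Also $x$ is nonincreasing on $(0,r_*)$. By Step 2 its limit at $0$ cannot be finite, so $x\to\infty$ as $r\to0$.

On $(0,r_*)$ we have $q\le y<k$, and $xz=\frac\mu m(r^k/g)^{p-m}$ is increasing, hence bounded. By (3), the bounded positive function $v=k-y$ therefore satisfies $\dot v\le C-xv$. Fix $r<r_*$. On $(0,r]$ we have $\dot v\le C-x(r)v$, and integrating this inequality from $\ln\rho=-\infty$ gives
$$0<k-y(r)\le C/x(r).$$
Thus $y\to k>q$, and (3) then gives $1/x=O(r^\varepsilon)$ for some $\varepsilon>0$. So $(\ln(g/r^k))'=(y-k)/r$ is integrable at $0$, and $g/r^k$ has a finite positive limit. ∎

The Corollary and Lemmas 5 and 6 prove **(a)**.

## 6. Large $\sigma$

**Proof of (c).** Let $\sigma>0$ be so large that $k\ge4q$, and suppose there is a good profile with interface that is not of type 3. In this proof the constants $c,C$ depend only on $m$ and $N$.

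By Lemma 6, $0<y\le q$ on $(0,R)$. Let $r_1<R$ be the point at which $z=k/2$. For $\rho<r_1$ we have $z(\rho)\le k/2$ and $g(\rho)\ge g(r_1)(\rho/r_1)^q$. So (11) gives
$$Y(r_1)\ge\frac{k/2-q}{N+q}\ge\frac k{4(N+q)},\qquad\text{and hence}\qquad kx(r_1)\le w:=4q(N+q).$$
Since $x\to\infty$ at the interface, there is a first point $r_3>r_1$ with $kx=2w$. Let $r_2$ be the last point of $[r_1,r_3)$ with $kx=w$.

On $[r_1,r_3]$ we have $|y|\le C$. The lower bound follows from Lemma 2, because $kx\le2w$. The upper bound holds because $y(r_1)\le q$, and $\dot y\le2w-y(my+N-2)$ whenever $y\ge0$.

For $\sigma$ large, (3) now gives, on $[r_1,r_3]$,
$$|\dot x|\le Cx,\qquad \dot z\ge\frac\sigma2\,z,\qquad \dot y\le C-xz .$$
Since $x$ doubles between $r_2$ and $r_3$, the first inequality gives $r_3\ge e^cr_2$. The second, with $z(r_1)=k/2$ and $kx\ge w$ on $[r_2,r_3]$, gives
$$xz\ge\frac w2\Big(\frac r{r_2}\Big)^{\sigma/2}\qquad\text{on }[r_2,r_3].$$
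Integrate the third inequality with respect to $\ln r$ over $[r_2,e^cr_2]$. Because $|y|\le C$, we obtain
$$\frac w\sigma\big(e^{c\sigma/2}-1\big)\le C .$$
This fails for all sufficiently large $\sigma$. So (c) holds for some $\sigma_1$, which we may take larger than $\sigma_0$. ∎

## 7. A profile of type 2

**Proof of (d).** Consider the rectangle $Q=[\sigma_0/2,\,2\sigma_1]\times[0,\bar\mu]$. By Lemma 3, $M<0$ on its bottom side, and we can choose $\bar\mu$ so that $M>0$ on its top side.

On the compact set $\mathcal G\cap Q$, Lemma 4 gives $z\le Cr^{\sigma_0/2}$. So there is $\delta>0$ such that $R\ge\delta$ throughout this set. Define
$$K_1=\{P\in\mathcal G\cap Q:\ y\le q\text{ on }(0,\delta)\},\qquad K_2=\{P\in\mathcal G\cap Q:\ g(0)=0\}.$$
Both sets are closed, by Lemmas 1 and 4. By Lemma 6, $K_1$ consists of the parameters of types 1 and 2, and $K_2$ consists of those of types 2 and 3. So $K_1\cup K_2=\mathcal G\cap Q$, and we must show that $K_1\cap K_2$ is nonempty.

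Let $A_1$ be the union of $K_1$ and the left side of $Q$. Let $A_2$ be the union of $K_2$ and the right side. By (b), $K_2$ misses the left side, and by (c), $K_1$ misses the right side. Hence $A_1\cap A_2=K_1\cap K_2$.

Define on $Q$ the continuous functions
$$\begin{aligned}
\varphi&=\operatorname{dist}(\cdot,\,Q\cap\{M\le0\})-\operatorname{dist}(\cdot,\,Q\cap\{M\ge0\}),\\
\psi&=\operatorname{dist}(\cdot,A_1)-\operatorname{dist}(\cdot,A_2).
\end{aligned}$$
By Lemma 3(ii), $\varphi$ has the same sign as $M$. Also $\psi\le0$ on the left side and $\psi\ge0$ on the right side. The Poincaré–Miranda theorem gives a common zero $P=(\sigma^*,\mu^*)$.

Since $\varphi(P)=0$, we have $P\in\mathcal G\cap Q$, so $P$ lies in one of the closed sets $A_1,A_2$. Since $\psi(P)=0$, it lies in both. Thus $P\in K_1\cap K_2$, and the corresponding profile is of type 2. Finally, (b) and (c) give $\sigma^*\in[\sigma_0,\sigma_1]$. ∎
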